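# A short direct proof of the invariance of the $\mathfrak{sl}_3$ Kashaev state sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karemera proved that Kashaev's $\mathfrak{sl}_3$ matrix dilogarithm yields state sum invariants of links in closed 3-manifolds. We prove this directly from the commutation relations of four matrices. The proof uses no monoidal categories, duality morphisms or tetrahedral symmetry formulas. It removes two hypotheses and extends to $PSL_2(\mathbb C)$-characters.

## 1. Introduction

Kashaev [Kas1] built state sums for links in 3-manifolds from the cyclic quantum dilogarithm of Faddeev and Kashaev [FK]. Baseilhac and Benedetti [BB] established and generalized these invariants. Geer, Kashaev and Turaev [GKT] gave them a categorical framework, that of $\hat\Psi$-systems.

Kashaev [Kas2] also wrote down an $\mathfrak{sl}_3$ matrix dilogarithm $S$, depending on a primitive $N$-th root of unity $\omega$. Karemera [Kar1] used it to define a state sum $\mathsf K_N$, recalled in Section 2. His main theorem is the following.

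**Theorem 1.** *Let $\mathcal L$ be a non-empty link in a closed connected oriented 3-manifold $M$. Up to a power of $\omega$, the state sum $\mathsf K_N(\mathcal T,\mathcal L,\Phi,c)$ depends only on the isotopy class of $\mathcal L$ and on $[\Phi]\in H^1(M;\mathbb R)$. It does not depend on the $H$-triangulation $\mathcal T$, the order of its vertices, the representative $\Phi$, or the charge $c$.*

Karemera's proof is the only one I know of. It constructs cyclic modules over a Hopf algebra, decomposes their tensor products and computes their duality morphisms. It then takes explicit formulas for two involutions of the multiplicity spaces from the thesis [Kar2, Prop. 3.4], checks the axioms of a $\hat\Psi$-system, and applies the general invariance theorem [GKT, Thm. 29].

**What is new.** The proof below needs none of those steps. They are replaced by two observations.

* Two partial transposes of $S$ can be inverted by counting exponents (Lemma 5).
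* A change of charge is a change of basis on the faces, because the vertex links are simply connected (Lemmas 6 and 7).

The hypotheses in [Kar1] that $3\nmid N$ and that $[c]=0$ in $H^1(M;\mathbb Z/2)$ are not needed. The same proof gives invariants for $PSL_2(\mathbb C)$-characters (Section 7), whose construction was left open in [Kar1].

**Other credits.** Lemma 2 is due to [FK]. Lemma 3 and the formulas (10) are in [Kar1], following [Kas2]. We reprove all three, and our proof of Lemma 3 is a condensed form of Karemera's. Lemma 5 is modelled on the integral of a quantum Borel algebra. The use of vertex links to study charges goes back to Neumann [Neu]. Reducing ordered 2–3 moves to one of them by means of 0–2 moves is a known idea; see [MST] and also [GKS]. Changing a colouring by replacing a vertex is an idea from [GPT, GKT].

We quote only two results, both combinatorial.

* **(F1)** [BB, Prop. 4.23] Any two $H$-triangulations of $(M,\mathcal L)$ are related, through $H$-triangulations, by 2–3 moves, bubble moves and their inverses.
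* **(F2)** ($st$-numbering [LEC]) The vertices of a finite connected graph without cut vertices can be ordered, with any two prescribed distinct vertices first and last, so that every other vertex has an earlier and a later neighbour.

## 2. The state sum

### Matrices

Let $t\in\mathbb Z$ and let $N>1$ divide $t^2+t+1$; the case $N=1$ is trivial. Then $2$ and $t$ are invertible in $\mathbb Z_N$. We write $\doteq$ for equality up to a power of $\omega$. We write $\langle m,m'\rangle=k\in\mathbb Z_N$ if $mm'=\omega^km'm$.

On $\mathbb C^N$ let $\mathsf Xv_i=\omega^{-i}v_i$ and $\mathsf Yv_i=v_{i+1}$. On $\mathcal V=\mathbb C^N\otimes\mathbb C^N$ put
$$X=\mathsf X\otimes1,\quad Y=\mathsf Y\otimes 1,\quad U=\mathsf Y^{-t}\mathsf X^{t}\otimes\mathsf X^{-t},\quad V=\mathsf Y^{-t}\mathsf X^{t+1}\otimes\mathsf Y .$$
Then
$$\langle X,Y\rangle=-1,\quad \langle X,U\rangle=\langle X,V\rangle=\langle Y,U\rangle=t,\quad\langle Y,V\rangle=t+1,\quad\langle U,V\rangle=0 .$$
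Every monomial in these matrices has $N$-th power $1$, so exponents are read in $\mathbb Z_N$. Up to scalars, the $X^nY^iU^jV^l$ are the standard Weyl matrices. They therefore form a basis of $\operatorname{End}\mathcal V$, and all but the identity are traceless.

Put
$$P=UY^{-1},\quad Q=VY^{-1},\quad D=UV^{-1},\quad W=U^tV,$$
$$A=Y^{-1}X,\quad B=U^{-1}X^tY,\quad \tilde A=DA,$$
$$C=D^{-2t-1},\quad K=X^{-2t-2},\quad L=(UV)^{-1},\quad R=KC,\quad J=LC=W^{2t}.$$
The relations above give
$$YA=X,\qquad PB=X^t,\qquad Q\tilde A=AP, \tag{1}$$
and the following values of $\langle\text{row},\text{column}\rangle$.

| | $A$ | $B$ | $\tilde A$ | $Y$ | $P$ | $Q$ |
|---|---|---|---|---|---|---|
| $A$ | $0$ | $-t-1$ | $1$ | $-1$ | $1$ | $0$ |
| $B$ | $t+1$ | $0$ | $t$ | $0$ | $-1$ | $0$ |
| $\tilde A$ | $-1$ | $-t$ | $0$ | $0$ | $0$ | $-1$ |
| $P$ | $-1$ | $1$ | $0$ | $-t$ | $0$ | $-1$ |
| $Q$ | $0$ | $0$ | $1$ | $-t-1$ | $1$ | $0$ |
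| $X$ | $1$ | $-t-1$ | $1$ | $-1$ | $t+1$ | $t+1$ |
| $W$ | $1$ | $t$ | $1$ | $0$ | $0$ | $0$ |
| $D$ | $-1$ | $1$ | $-1$ | $1$ | $-1$ | $-1$ |
| $L$ | $-1$ | $-1$ | $-1$ | $2t+1$ | $-2t-1$ | $-2t-1$ |
| $R$ | $-1$ | $-1$ | $-1$ | $1$ | $1$ | $1$ |

For $a,b\in\mathbb C^*$ with $a^N+b^N=1$, define a function $\Psi$ on $\{u:u^N=-1\}$ by
$$\Psi(\omega^{-1}u)=(a-bu)\Psi(u),\qquad \prod_u\Psi(u)=1. \tag{2}$$
It exists because $\prod_u(a-bu)=1$, and it is unique up to a power of $\omega$. On $\mathcal V\otimes\mathcal V$ put
$$E=-A\otimes Y,\quad F=-B\otimes Q,\quad G=-B\otimes P,\quad H=-\tilde A\otimes Y.$$
The *matrix dilogarithm* with parameters $(a,b)$ is $S=\Theta\Lambda$, where
$$\Theta=\Psi(E)\Psi(F)\Psi(G)\Psi(H),\qquad\Lambda=\frac1N\sum_{i,j\in\mathbb Z_N}\omega^{-ij}W^i\otimes X^j .$$

### Triangulations

An *$H$-triangulation* $\mathcal T$ of $(M,\mathcal L)$ is a triangulation, not necessarily simplicial, in which every edge has two distinct ends and $\mathcal L$ is a union of edges containing all vertices.

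A *2–3 move* replaces two tetrahedra sharing a face by three around a new edge, which is not in $\mathcal L$. A *bubble move* starts from a face $xyz$ with $xy\subset\mathcal L$. It inserts there two tetrahedra $xyzv$ glued along the three faces at a new vertex $v$, and reroutes $\mathcal L$ along $xv$ and $vy$.

A *charge* on a tetrahedron is an integer function on its edges that is equal on opposite edges and has sum $1$ around a face. A charge on $\mathcal T$ is a charge on each tetrahedron, with total $0$ at each edge of $\mathcal L$ and total $2$ at every other edge. $H$-triangulations and charges exist [BB, Prop. 4.20, Thm. 4.7].

A *colouring* is a real 1-cocycle $\Phi$ that vanishes on no edge. Since edges have distinct ends, a generic representative of any cohomology class is a colouring.

Order the vertices of $\mathcal T$ and attach a copy $\mathcal V_f$ of $\mathcal V$ to each face $f$. Let $T$ be a tetrahedron with vertices $0<1<2<3$, and let $f_j$ be the face opposite $j$. Call $T$ *positive* if this order agrees with its orientation, and *negative* otherwise. Using the real roots $\varphi_{ij}=\Phi(ij)^{1/N}$, give $T$ the parameters
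$$a=\frac{\varphi_{12}\varphi_{03}}{\varphi_{02}\varphi_{13}},\qquad b=\frac{\varphi_{01}\varphi_{23}}{\varphi_{02}\varphi_{13}}. \tag{3}$$
The cocycle condition gives $a^N+b^N=1$. Put
$$\alpha=c(01)/2,\qquad\beta=c(12)/2,\qquad\nu=\big(b^{c(01)}a^{c(12)}\big)^{-2(N-1)}.$$
The weight of a positive, respectively negative, tetrahedron is
$$\begin{aligned}|T,c|&=\nu\,(R^{-\alpha}\otimes R^{\beta})\,S\,(1\otimes L^{-\alpha}R^{-\beta})&&:\ \mathcal V_{f_2}\otimes\mathcal V_{f_0}\to\mathcal V_{f_3}\otimes\mathcal V_{f_1},\\ |T,c|&=\nu\,(1\otimes R^{-\beta}L^{-\alpha})\,S^{-1}(R^{-\alpha}\otimes R^{\beta})&&:\ \mathcal V_{f_3}\otimes\mathcal V_{f_1}\to\mathcal V_{f_2}\otimes\mathcal V_{f_0}.\end{aligned}\tag{4}$$
A face is an input exactly when its vertex order agrees with the boundary orientation of $T$. So each face is an input of one weight and an output of another. Contracting along all faces, we define
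$$\mathsf K_N(\mathcal T,\mathcal L,\Phi,c)=N^{-2\,\#\text{vertices}}\ \operatorname{contr}\bigotimes_T|T,c| .$$

**Comparison with the notation of [Kar1].** This paragraph only identifies the two definitions. Karemera's $S(z)$ is our $S$ with $z=b^N$. His normalization amounts to $\Psi(u)^N=\prod_{j=1}^{N-1}(a-b\omega^{j+1}u)^{-j}$, which is equivalent to the one in (2) by iterating the functional equation. In his basis,
$$Xu_{(i,j)}=\omega^{-i}u_{(i,j)},\qquad Uu_{(i,j)}=\omega^{-ti}u_{(i-t,j)},\qquad Du_{(i,j)}=\omega^{j+1/2}u_{(i,j)}.$$
So his matrices $L,R$ on a face $ijk$ are, up to powers of $\omega$, our $(\varphi_{jk}/\varphi_{ik})^{4(N-1)}L$ and $(\varphi_{ij}/\varphi_{ik})^{4(N-1)}R$. These scalars combine to give $\nu$, and his factor $\mathfrak q$ is a power of $\omega$.

His displayed tetrahedral weight has two index slips, corrected in (4). It interchanges bra and ket relative to the source and target he specifies for $S(z)$. It also labels the charges $c_{12},c_{23}$, as is appropriate for vertices numbered $1,\dots,4$.

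## 3. Three properties of $S$

By (2), the conjugation $m\mapsto\Psi(u)m\Psi(u)^{-1}$ acts as follows:
$$m\mapsto m(a-bu)\ \text{ if }\langle m,u\rangle=1,\qquad (a-bu)m\mapsto m\ \text{ if }\langle m,u\rangle=-1. \tag{5}$$
The operator $\Lambda$ equals $\omega^{ij}$ where $W\otimes1=\omega^i$ and $1\otimes X=\omega^j$. Hence, for a monomial $m$, conjugation by $\Lambda$ sends
$$m\otimes1\mapsto m\otimes X^{\langle W,m\rangle},\qquad 1\otimes m\mapsto W^{\langle X,m\rangle}\otimes m. \tag{6}$$

### Monomial symmetries

By the table, $X\otimes X$, $1\otimes W$, $D\otimes D$ and $L\otimes R$ commute with $E,F,G,H$. Write $m_1=m\otimes1$ and $m_2=1\otimes m$. Since $\langle W,X\rangle=1$, (6) gives
$$K_1K_2S=SK_1,\quad J_2S=SJ_1J_2,\quad C_1C_2S=SC_1C_2,\quad L_1R_2S=SL_1R_2. \tag{7}$$

### The pentagon

Consider a coloured 4-simplex with vertices $0<\dots<4$. Let $a_i,b_i,\Psi_i,\Theta^{(i)},S^{(i)}$ belong to the tetrahedron $T_i$ that omits $i$. By (3),
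$$a_1=a_0a_2,\quad a_3=a_2a_4,\quad b_0=b_1a_4,\quad b_4=b_3a_0,\quad b_2=b_1b_3. \tag{8}$$

**Lemma 2.** *If $\langle u,v\rangle=-1$ and $u^N=v^N=-1$, then*
$$\Psi_1(u)\Psi_3(v)\doteq\Psi_4(v)\Psi_2(-vu)\Psi_0(u).$$
*The same holds with every index $i$ replaced by $4-i$.*

*Proof.* The relations on $u,v$ define the algebra of $N\times N$ matrices, so we may work there. Put $w=-vu$. By (5), conjugation by the left side sends $v\mapsto a_1v+b_1w$ and $(a_3-b_3v)u\mapsto u$. By (5) and (8), successive conjugation by $\Psi_0(u)$, $\Psi_2(w)$, $\Psi_4(v)$ gives
$$v\ \mapsto\ a_0v+b_0w\ \mapsto\ a_1v+b_1(a_4-b_4v)w\ \mapsto\ a_1v+b_1w,$$
$$a_3u+b_3w\ \mapsto\ a_4(a_2-b_2w)u+b_4w\ \mapsto\ (a_4-b_4v)u\ \mapsto\ u .$$
Since $a_3-b_3v$ is invertible, $v$ and $(a_3-b_3v)u$ generate the algebra. So the two sides are proportional. Each of $u,v,w$ has every $N$-th root of $-1$ as a simple eigenvalue, so both sides have determinant $1$. The ratio is therefore a power of $\omega$. Finally, (8) is symmetric under $i\mapsto4-i$. ∎

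**Lemma 3.** *On $\mathcal V^{\otimes3}$ we have $S^{(1)}_{23}S^{(3)}_{12}\doteq S^{(4)}_{12}S^{(2)}_{13}S^{(0)}_{23}$.*

*Proof.* Write $E,E'$ for $E_{12},E_{23}$, and likewise for $F,G,H$. Write $[u]_i=\Psi_i(u)$, and $m\to m'$ for $\langle m,m'\rangle=-1$. The table gives
$$E\to G\to F\to H\to E,\qquad E'\to G'\to F'\to H'\to E',$$
$$E'\to E,\quad H'\to F,\quad G'\to G,\quad G\to E',\quad F'\to G,\quad E'\to H.$$
All other pairs commute, and $FH'=E'G$ by (1). In each step below we apply Lemma 2 inside the parentheses and then reorder commuting factors:
$$\begin{aligned}\Theta^{(1)}_{23}\Theta^{(3)}_{12}&=\big([E']_1[E]_3\big)[F']_1[G']_1\big([H']_1[F]_3\big)[G]_3[H]_3\\&\doteq[E]_4[F]_4[-EE']_2[F']_1[E']_0[-E'G]_2\big([G']_1[G]_3\big)[H]_3[H']_0\\&\doteq[E]_4[F]_4[-EE']_2[F']_1\big([E']_0[-E'G]_2[G]_4\big)[-GG']_2[H]_3[G']_0[H']_0\\&\doteq[E]_4[F]_4[-EE']_2\big([F']_1[G]_3\big)[-GG']_2\big([E']_1[H]_3\big)[G']_0[H']_0\\&\doteq\Theta^{(4)}_{12}\,[-EE']_2[-GF']_2[-GG']_2[-HE']_2\,\Theta^{(0)}_{23}.\end{aligned}$$
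By (1) and (6), the product of the four middle factors is $\Lambda_{12}\Theta^{(2)}_{13}\Lambda_{12}^{-1}$.

Conjugation by $\Lambda_{23}$ sends $X_2$ to $X_2X_3$, so $\Lambda_{23}\Lambda_{12}=\Lambda_{12}\Lambda_{13}\Lambda_{23}$. Multiply the displayed identity on the right by this one. Now $\Lambda_{23}$, a function of $W_2$ and $X_3$, commutes with $\Theta^{(3)}_{12}$. Also $\Lambda_{12}\Lambda_{13}$, a function of $W_1$ and $X_2X_3$, commutes with $\Theta^{(0)}_{23}$. The lemma follows. ∎

### Two partial traces

Put $Z=P+Q$ and
$$\Delta(m)=S(m\otimes1)S^{-1},\qquad\lambda(m)=\operatorname{tr}(L^{-1}m). \tag{9}$$

**Lemma 4.** *We have*
$$\begin{gathered}\Delta X=X\otimes X,\qquad\Delta Y=aY\otimes1+bX\otimes Y,\qquad\Delta Z=aZ\otimes1+bX^t\otimes Z,\\ \Delta U=a^2U\otimes1+ab\,X^tY\otimes Z+b^2X^{t+1}\otimes U,\\ \Delta V=a^2V\otimes1+ab\,ZX\otimes Y+b^2X^{t+1}\otimes V.\end{gathered}\tag{10}$$

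*Proof.* The first formula follows from (6), since $X\otimes X$ commutes with $\Theta$. The second follows from (5), since $Y_1$ commutes with every factor of $S$ except $\Psi(E)$.

Next, $Z_1$ commutes with $\Lambda$, and $Q_1H=EP_1$ by (1). Conjugating successively by $\Psi(H),\Psi(G),\Psi(F),\Psi(E)$ gives
$$\begin{aligned}Z_1&\mapsto aQ_1+(1-bE)P_1\\&\mapsto aQ_1+(a-bE)P_1-bP_1G\\&\mapsto aQ_1+(a-bE)P_1(a-bF)-bP_1G\\&\mapsto aQ_1+P_1(a-bF)-bP_1G=aZ_1+bX^t\otimes Z.\end{aligned}$$
The last two formulas follow by applying the homomorphism $\Delta$ to $ZY=U+V$ and $YZ=\omega^t(U+\omega V)$. ∎

Karemera's module $V_p$ is $\mathcal V$ with the generators acting by $X$, $p^{1/N}Y$ and $(p/2)^{1/N}Z$. So Lemma 4 says that $S$ is a Clebsch–Gordan operator, and Lemma 3 recovers his identification of the $6j$-symbol with $S$. We do not need this interpretation.

**Lemma 5.** *For all $m\in\operatorname{End}\mathcal V$,*
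$$(\lambda\otimes\mathrm{id})\Delta(m)=a^{4(N-1)}\lambda(m)\,1,\qquad(\mathrm{id}\otimes\lambda)\Delta(m)=b^{4(N-1)}\lambda(m)\,K .$$

*Proof.* The functional $\lambda$ kills every monomial not proportional to $U^{N-1}V^{N-1}$. The elements $m=X^nY^iU^jZ^l$ with $0\le n,i,j,l<N$ form a basis, because $Z^l$ is $Q^l$ plus terms of lower degree in $V$. Expand $\Delta(m)$ by (10), and consider a term whose first tensor factor is not killed by $\lambda$.

* In that factor, $V$ comes only from the summand $aQ\otimes1$ of $\Delta Z$. So $l=N-1$, and this summand is chosen every time.
* Then $U$ comes only from the summand $a^2U\otimes 1$ of $\Delta U$. So $j=N-1$, and this summand is chosen every time.
* To cancel the $Y^{1-N}$ in $Q^{N-1}$ we need $i=N-1$, with $aY\otimes1$ chosen every time. Finally $n=0$.

So at most one term survives, with value $a^{4(N-1)}\lambda(Y^{N-1}U^{N-1}Q^{N-1})\,1$. The same count applied to $m$ itself computes $\lambda(m)$, and the first formula follows.

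For the second formula, use the basis $X^nY^iV^jZ^l$ and look at the second tensor factor. The forced summands are, in turn, $bX^t\otimes P$, $b^2X^{t+1}\otimes V$ and $bX\otimes Y$, each chosen $N-1$ times. Their first factors multiply to $X^{(2t+2)(N-1)}=K$. ∎

## 4. Changing the charge

Monomials modulo powers of $\omega$ form a $\mathbb Z_N$-module, which we now write additively. A vector $(m_0,m_1,m_2,m_3)$ of monomials acts on $S^{\pm1}$ by composing with $m_j$ at the face $f_j$. For either sign of $T$, (4) says that $|T,c|$ is $\nu S^{\pm1}$ acted on by
$$\gamma(c)=\tfrac12c(01)\,(-L,0,0,-R)+\tfrac12c(12)\,(-R,R,0,0).$$
By (7), the following vectors act trivially on both $S$ and $S^{-1}$:
$$n_1=(0,K,-K,K),\qquad n_2=(J,-J,J,0),$$
$$n_3=(-C,C,-C,C),\qquad n_4=(-R,R,-L,L).$$
Here $K=R-C$ and $J=L+C$.

Let $\delta$ be a difference of two charges on $T$. A *potential* for $\delta$ is a $\mathbb Z_N$-valued function $\theta$ on pairs (vertex, face containing it) such that
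$$\theta(i,f_k)-\theta(i,f_l)=\tfrac14\delta(ij) \tag{11}$$
whenever the ordering $(i,j,k,l)$ agrees with the orientation of $T$. For a face $f$ with vertices $x<y<z$, define the monomial
$$g_f=\theta(x,f)\,K+\theta(y,f)\,(L-R)-\theta(z,f)\,J .$$

**Lemma 6.** *Let $\theta$ be a potential for $\delta$. Up to a power of $\omega$, the weight $|T,c+\delta|$ is obtained from $|T,c|$ by composing with $g_f$ at each output and with its inverse at each input, and multiplying by $\prod_e\varphi_e^{-2(N-1)\delta(e)}$.*

*Proof.* The scalar is correct by (3), since $\delta(02)=-\delta(01)-\delta(12)$.

Let $T$ be positive, and put $p=\delta(01)/4$ and $q=\delta(12)/4$. The solutions of (11) are
$$\theta(i,f_j)=s_i+\begin{pmatrix}\cdot&q&0&-p\\q&\cdot&-p&0\\0&-p&\cdot&q\\-p&0&q&\cdot\end{pmatrix}_{ij}$$
with $s_0,\dots,s_3$ arbitrary. The vector $(-g_{f_0},g_{f_1},-g_{f_2},g_{f_3})$ is linear in these six parameters, with coefficients
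$$\begin{array}{lll}s_0:&(0,K,-K,K)&=n_1,\\ s_1:&(-K,0,R-L,L-R)&=n_4-n_3-n_1,\\ s_2:&(R-L,L-R,0,-J)&=-n_2-n_3-n_4,\\ s_3:&(J,-J,J,0)&=n_2,\\ p:&(-J,R-L,L-R,-K)&=2(-L,0,0,-R)+n_1+n_2+2n_3,\\ q:&(-K,K,J,-J)&=2(-R,R,0,0)-n_3-n_4.\end{array}$$
It therefore acts as $\gamma(\delta)$ does. Reversing the orientation of $T$ negates potentials and interchanges inputs with outputs, which gives the negative case. ∎

**Lemma 7.** *In a triangulated closed oriented 3-manifold whose edges have distinct ends, let a difference of charges $\delta$ be given on each tetrahedron. If the total of $\delta$ at every edge is zero, then a single function $\theta$ is a potential on all tetrahedra.*

*Proof.* Fix a vertex $v$. Its link is a triangulated sphere whose edges are the faces at $v$. In each triangle join the midpoints of the three sides. Equation (11) prescribes the increment of $\theta(v,\cdot)$ along every edge of the resulting graph.

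This graph cuts the sphere into discs, one inside each triangle and one around each vertex. Around a disc of the first kind, the increments add up to $\pm\frac14$ times the sum of $\delta$ over the three edges of a tetrahedron at $v$. Around a disc of the second kind, they add up to $\pm\frac14$ times the total of $\delta$ at an edge. Both sums vanish. Since $H^1(S^2;\mathbb Z_N)=0$, the function $\theta(v,\cdot)$ exists. ∎

**Corollary 8.** *Up to a power of $\omega$, $\mathsf K_N$ is independent of the charge.*

*Proof.* Apply Lemmas 7 and 6 to the difference of two charges. The scalars cancel edge by edge, and the operators $g_f$ cancel face by face. ∎

## 5. Local moves

Write $\mathbf 1_e$ for the indicator function of an edge $e$, and $\bar T$ for $T$ with the opposite orientation and the same order and colouring.

**Lemma 9.** *Let $e,e'$ be opposite edges of $T$, let $c$ be a charge on $T$, and put $\bar c=2\cdot\mathbf 1_e+2\cdot\mathbf 1_{e'}-c$. Contract $|T,c|$ with $|\bar T,\bar c|$ along the two faces containing $e$. Up to a power of $\omega$, the result is the tensor product of the identity maps between the two remaining faces of $T$ and their copies in $\bar T$.*

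*Proof.* The claim says that two square matrices are mutually inverse. The claim for $e'$ is the same with the product taken in the other order. So it suffices to treat one edge in each opposite pair. By symmetry we may take $T$ positive.

Replacing $c$ by $c+\delta$ replaces $\bar c$ by $\bar c-\delta$. The new scalars cancel. The new monomials $\pm\gamma(\delta)$ cancel on the glued faces and conjugate the identity on the other two. So we may assume $\bar c(01)=\bar c(12)=0$, which means $|\bar T,\bar c|=S^{-1}$.

* If $e=02$, then $|T,c|=S$ and the claim is $S^{-1}S=1$.
* If $e=12$, then $\gamma(c)-n_4=(0,0,L,-L)$. The claim is that, for all $m$,
$$a^{-4(N-1)}\operatorname{tr}_1\!\big(L_1^{-1}S(Lm\otimes1)S^{-1}\big)=\operatorname{tr}(m)\,1 .$$
* If $e=23$, then $\gamma(c)+n_2+n_3=(0,-L,L,-K)$. The claim is that, for all $m$,
$$b^{-4(N-1)}K^{-1}\operatorname{tr}_2\!\big(L_2^{-1}S(Lm\otimes1)S^{-1}\big)=\operatorname{tr}(m)\,1 .$$

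Here $\operatorname{tr}_i$ is the trace over the $i$-th factor. These two identities are Lemma 5 applied to $Lm$. ∎

Return to the coloured 4-simplex. For $\{i,j,k,l,m\}=\{0,\dots,4\}$, a 2–3 move replaces $T_i,T_j$ by $T_k,T_l,T_m$ and creates the edge $ij$. It has *type* $(\{i,j\},\varepsilon)$ if each new $T_r$ has sign $\varepsilon(-1)^r$. Each old $T_r$ then has sign $-\varepsilon(-1)^r$. The twenty types cover all vertex orders and orientations.

Charges $c_r$ on the $T_r$, extended by zero to all ten edges, *match* if
$$c_k+c_l+c_m-c_i-c_j=2\cdot\mathbf 1_{ij}. \tag{12}$$

**Lemma 10.** *For every type and all matching charges, the contracted weights of the two sides of the move agree up to a power of $\omega$.*

*Proof.* *One matching choice per type suffices.* Let $\delta$ be the difference of two matching choices. On one side of the move, reverse the orientation and negate $\delta$. Gluing the two sides then gives the boundary of the 4-simplex, with total zero at every edge. Lemma 7 yields a common potential for $\delta$ on the two original sides. By Lemma 6, both sides change by the same scalar and the same operators on the six boundary faces.

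*One type holds.* For type $(\{1,3\},+)$ all five tetrahedra are positive. Give each the charge with $\alpha=\beta=0$, so that its weight is $S$. The edges of charge $1$ are $03,24,02,14$ on the old side and $13,24,03,14,02,13$ on the new side. These charges match, and the identity is Lemma 3.

*Type $(\{i,j\},\varepsilon)$ implies type $(\{l,m\},-\varepsilon)$.* The two boundary faces of $T_k$ are those containing $lm$. Along them, contract both sides of the identity with $|\bar T_k,\bar c_k|$, where $\bar c_k=2\cdot\mathbf 1_{lm}+2\cdot\mathbf 1_{ij}-c_k$. By Lemma 9, $T_k$ cancels. What remains equates $T_l,T_m$ with $T_i,T_j,\bar T_k$. This is the move of type $(\{l,m\},-\varepsilon)$, and (12) gives its matching condition
$$c_i+c_j+\bar c_k-c_l-c_m=2\cdot\mathbf 1_{lm}.$$

The two-element subsets of $\{0,\dots,4\}$, joined when disjoint, form the Petersen graph. It is connected and has a cycle of odd length, so all twenty types are reached. ∎

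**Proposition 11.** *Let $\mathcal T\to\mathcal T'$ be a 2–3 or bubble move of $H$-triangulations. Order and colour $\mathcal T'$, and restrict these data to $\mathcal T$. If one of the two triangulations has a charge, so does the other, and their state sums agree up to a power of $\omega$.*

*Proof.* By Corollary 8 we may choose the charges.

For a 2–3 move, by Lemma 10 it suffices to extend charges on either side to matching charges. Given $c_i,c_j$, put $x_r=c_i(jr)$ and $y_r=c_j(ir)$ for $r\in\{k,l,m\}$, so that $\sum x_r=\sum y_r=1$. Set $c_k(ij)=x_k+y_k$ and $c_k(il)=u_k$, and similarly after cyclic permutations of $(k,l,m)$. Then (12) reduces to
$$u_m-u_l=x_l-y_m$$
and its two cyclic permutations. These have an integer solution, because their right sides add up to zero. Conversely, given $c_k,c_l,c_m$ with total $2$ at $ij$, take $x_r$ and $y_r$ to be their totals at $jr$ and $ir$.

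For a bubble move, let $T,\bar T$ be the two new tetrahedra $xyzv$. The conditions at the three new edges say exactly that their charges add up to $2\cdot\mathbf 1_{vz}+2\cdot\mathbf 1_{xy}$. So a charge on $\mathcal T'$ is such a pair together with a charge on $\mathcal T$. Apply Lemma 9 with $e=vz$, and then contract along the third common face. The result is $N^2$ times the identity on the face $xyz$. The new vertex contributes $N^{-2}$. ∎

## 6. Proof of Theorem 1

One further argument handles both the order and the colouring.

**Lemma 12.** *Let $\Phi,\Phi'$ be colourings of $\mathcal T$, where $\Phi'$ is obtained by adding $s\ne0$ on all edges directed into a vertex $v$. Replacing $\Phi$ by $\Phi'$ and moving $v$ to the top of the order changes $\mathsf K_N$ only by a power of $\omega$.*

*Proof.* We create a new vertex $v'$ and transfer the tetrahedra at $v$ to it one at a time.

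Let $\Sigma$ be the link of $v$, a triangulated sphere with no loop edges. Let $u,w$ be its vertices corresponding to the two edges of $\mathcal L$ at $v$. The dual graph of $\Sigma$ is cubic and has no bridge, hence no cut vertex. By (F2), we can order the triangles $\sigma_1,\dots,\sigma_n$ so that $w\in\sigma_1$, $u\in\sigma_n$, and each other triangle shares an edge with an earlier one and with a later one.

For $0<i<n$, put $\Sigma_i=\sigma_1\cup\dots\cup\sigma_i$ and $\Sigma_i^c=\sigma_{i+1}\cup\dots\cup\sigma_n$. Both are connected in the dual graph, so by planar duality they are discs with a common boundary circle. Form $\mathcal T_i$ by replacing the cone $v*\Sigma$ with
$$(v'*\Sigma_i)\ \cup\ (vv'*\partial\Sigma_i)\ \cup\ (v*\Sigma_i^c),$$
and let $\mathcal L$ run through $u,v,v',w$. This is an $H$-triangulation. Put $v'$ at the top of the order, and set $\Phi(vv')=s$ and $\Phi(xv')=\Phi'(xv)$.

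Let $\mathcal T_0=\mathcal T$, and let $\mathcal T_n$ be $\mathcal T$ with $v$ replaced by $v'$. Thus $\mathcal T_n$ carries the new order and colouring. Consecutive triangulations are related by moves:

* $\mathcal T_0\to\mathcal T_1$ is a bubble move on a face of $v*\sigma_1$ containing $vw$, followed by the 2–3 move with $v*\sigma_1$ across that face. Symmetrically, two moves give $\mathcal T_n\to\mathcal T_{n-1}$.
* For $1<i<n$, the triangle $\sigma_i=xyz$ has one or two edges in $\Sigma_{i-1}$. If it has only $xy$, the 2–3 move across $vxy$, which creates $v'z$, gives $\mathcal T_{i-1}\to\mathcal T_i$. If it has two, the symmetric move gives $\mathcal T_i\to\mathcal T_{i-1}$.

Proposition 11 applies to each step. ∎

Now fix $\mathcal T$, with two vertex orders and two cohomologous colourings $\Phi$ and $\Phi-dh$. Choose a generic real function $g$ on the vertices. Apply Lemma 12 to all vertices in one fixed sequence, using the shifts $g$ for the first colouring and $g+h$ for the second. Since edges have distinct ends, genericity makes all shifts and all intermediate edge values nonzero. Both processes end with the same order and the same colouring $\Phi+dg$. With Corollary 8, this shows that $\mathsf K_N$ depends, up to a power of $\omega$, only on $(\mathcal T,\mathcal L)$ and $[\Phi]$.

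For a 2–3 or bubble move, choose an order and a colouring in the class $[\Phi]$ on the larger triangulation. Proposition 11 shows that the value is unchanged. By (F1), it is independent of $\mathcal T$. Finally, an ambient isotopy of $\mathcal L$ carries all the data along and preserves $[\Phi]$. This proves Theorem 1. ∎

## 7. $PSL_2(\mathbb C)$-characters

Let $\rho:\pi_1M\to PSL_2(\mathbb C)$ be a homomorphism, and lift $\mathcal T$ to the universal cover. A *$\rho$-colouring* consists of:

* a $\rho$-equivariant map $\xi$ from the lifted vertices to $(\mathbb C^2\setminus0)/\pm1$, with $\det(\xi_i,\xi_j)\neq0$ on every edge;
* for each edge $ij$ of $\mathcal T$, an $N$-th root $r_{ij}$ of $\det(\xi_i,\xi_j)^2$.

A generic choice of one vector for each vertex of $\mathcal T$ satisfies the first condition.

Given a tetrahedron, lift it, choose signs for its four vectors, and put
$$\varphi_{ij}=\det(\xi_i,\xi_j)\,r_{ij}^{-(N-1)/2}.$$
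Then $\varphi_{ij}^2=r_{ij}$ and $\varphi_{ij}^N=\det(\xi_i,\xi_j)$. The parameters (3) do not depend on the lift or the signs, and $a^N+b^N=1$ is the Plücker relation. So (4) defines a state sum. A real colouring is the special case $\xi_i=(1,h_i)$ with real roots, where $dh$ is the lift of $\Phi$.

**Theorem 13.** *Up to a power of $\omega$, this state sum depends only on the isotopy class of $\mathcal L$ in $M$ and the conjugacy class of $\rho$.*

*Proof.* Sections 3–5 use only three properties of the colouring: the identity $a^N+b^N=1$, the relations (8), and the fact that $\varphi_e^2$ depends only on the edge $e$. All three hold here; for (8), lift the five vertices of the move together.

In the proof of Lemma 12, give $v'$ a generic vector and give the edges at $v'$ arbitrary roots. That proof then shows that we may replace the vector and all the roots at $v$, while moving $v$ to the top of the order. Replacing all vertices in turn takes any two $\rho$-colourings, with any two orders, to a common generic one. Proposition 11 and (F1) finish the proof as before. Conjugating $\rho$ and translating $\xi$ accordingly changes no squared determinant, and hence no weight. ∎
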